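\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal rates in the multidimensional Central Limit Theorem for Wasserstein distances of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Wasserstein distance of any order $p\ge1$ between a sum of independent random vectors of $\RR^d$ and the Gaussian measure with the same covariance. The covariance is arbitrary and the constant $C$ is absolute. For identity covariance, in terms of the Lyapunov ratios $L_q$, the bound is $CL_{p+2}^{1/p}$ if $p\le2$ and $C(L_4^{1/2}+pL_{p+2}^{1/p})$ if $p\ge2$. The first estimate extends a theorem of Rio to all dimensions. The second is optimal jointly in the number of summands, the dimension and $p$. As a consequence, a sum of independent centered vectors of norm at most $\beta$ can be coupled with a Gaussian vector so that the error exceeds $C\beta(\sqrt d+u)$ with probability at most $e^{-u}$.
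\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent, centered, square integrable random variables in $\RR^d$. Let $\nu$ be the law of $S=\sum_iX_i$, let $\Sigma$ be its covariance matrix, and let $\gamma_\Sigma$ be the centered Gaussian measure with covariance $\Sigma$. After restricting to the range of $\Sigma$, we may and do assume that $\Sigma$ is invertible. We study
\[
W_p(\nu,\gamma_\Sigma)=\inf\EE[|S-G|^p]^{1/p},\qquad p\ge1,
\]
where $|\cdot|$ is the Euclidean norm and the infimum is over all couplings of $S\sim\nu$ and $G\sim\gamma_\Sigma$. Put $L_q=\sum_i\EE|X_i|^q$. When $d=1$ and $\Sigma=1$, the inequality $W_p\le C_pL_{p+2}^{1/p}$ was proved by Rio \cite{Rio09} for $p\le2$ and by Bobkov \cite{Bobkov} for all $p$. Their proofs use tools specific to the real line.

In higher dimension, Bonis \cite{Bonis15,Bonis20} used Stein's method to show that, for $\Sigma=I_d$, $p\ge2$ and suitable $m,q\in[0,2]$,
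\begin{equation}\label{eq:bonis}
W_p(\nu,\gamma_{I_d})\le C_p\big(L_{2+m}^{1/2}+L_{p+q}^{1/p}+U\big).
\end{equation}
The third term $U$ involves weighted second moment matrices of the summands and, in general, a power of $d$. For bounded, identically distributed summands with any covariance, Zhai \cite{Zhai} and Eldan, Mikulincer and Zhai \cite{EMZ} bounded $W_2$ optimally up to logarithmic factors. The best result known to us is due to Fang, Su, Wang and Wang \cite[Proposition 3.1]{FSWW}. Let $X_i'$ be an independent copy of $X_i$, and set
\[
D_i=X_i'-X_i,\qquad \ell(x)=\langle x,\Sigma^{-1}x\rangle,\qquad
\Lambda_q=\Big(\sum_{i=1}^n\EE\big[|D_i|^q\ell(D_i)\big]\Big)^{1/q}.
\]
They prove that
\begin{equation}\label{eq:fsww}
W_p(\nu,\gamma_\Sigma)\le C_p(\Lambda_2+\Lambda_p),\qquad p\ge2,
\end{equation}
with an unspecified constant $C_p$ for $p>2$. Ruan \cite{Ruan} then refined the case $p=2$ coordinate by coordinate.

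Two questions remain. First, these results do not cover $p<2$, where the optimal rate should hold with fewer than four moments. Second, the constant $C_p$ in \eqref{eq:fsww} multiplies both terms and its growth is not known, so the bound does not give the tails of the coupling error. We answer both questions. Let $\bar\Lambda_q\le\Lambda_q$ be defined like $\Lambda_q$, with $\min(1,\ell(D_i))$ in place of $\ell(D_i)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $n$, $d$ and $X_1,\dots,X_n$ as above.
\begin{enumerate}
\item[(i)] If $1\le p\le2$, then $W_p(\nu,\gamma_\Sigma)\le C\Lambda_p$.
\item[(ii)] There is a coupling of $S\sim\nu$ and $G\sim\gamma_\Sigma$ such that, for all $p\ge2$ simultaneously,
\[
\EE[|S-G|^p]^{1/p}\le C\big(\bar\Lambda_2+p\,\bar\Lambda_p\big).
\]
\end{enumerate}
\end{theorem}

For $\Sigma=I_d$, the inequalities $\EE|D_i|^r\le2^r\EE|X_i|^r$ and $\min(1,|x|^2)\le|x|^q$ for $q\in[0,2]$ give the following bounds.
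\begin{itemize}
\item For $1\le p\le2$,
\[
W_p(\nu,\gamma_{I_d})\le CL_{p+2}^{1/p}.
\]
This is Rio's inequality, with a constant independent of the dimension. For identically distributed summands it gives the rate $n^{-1/2}$ under $p+2$ moments. That rate was known for $p=1$; see \cite{Raic,ZX} and \cite[Remark 2.1]{FSWW}. For $1<p<2$ and $d\ge2$, we know of no earlier proof of it with fewer than four moments.
\item For $p\ge2$ and all $m,q\in[0,2]$,
\[
W_p(\nu,\gamma_{I_d})\le C\big(L_{2+m}^{1/2}+pL_{p+q}^{1/p}\big).
\]
This removes the term $U$ from \eqref{eq:bonis} and identifies the constants.
\item For $d=1$, H\"older's inequality then yields $W_p\le CpL_{p+2}^{1/p}$ for all $p\ge1$. The constant in the Rio--Bobkov inequality thus grows at most linearly.
\end{itemize}

For a fixed $p\ge2$, and apart from the truncation of $\ell$, part (ii) has the same order as \eqref{eq:fsww}. What is new is that the first term, which carries the dimension, has no factor depending on $p$, and that the second has the optimal factor. This is what produces sharp tail bounds.

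\begin{corollary}\label{cor:bounded}
If $|X_i|\le\beta$ for all $i$, then the coupling of Theorem~\ref{thm:main}(ii) satisfies, for all $p\ge1$ and $u\ge0$,
\[
\EE[|S-G|^p]^{1/p}\le C\beta(\sqrt d+p),\qquad
\PP\big(|S-G|>C\beta(\sqrt d+u)\big)\le e^{-u}.
\]
\end{corollary}

Even with $C_p$ of order $p$, inequality \eqref{eq:fsww} would only give $p\beta\sqrt d$. In dimension one, couplings with exponential tails are due to Rio \cite{Rio11} and Zaitsev \cite{Zaitsev25}, and the latter discusses the extension to higher dimension. Zaitsev's multidimensional inequality \cite{Zaitsev87} has a power of $d$ in the exponent. In the bounds with explicit dependence on $p$ of Fang and Koike \cite{FK}, $p$ multiplies a power of $d$. In Corollary~\ref{cor:bounded} the dimension only shifts the tail, and no improvement is possible.

\begin{proposition}\label{pro:lower}
There is an absolute constant $c>0$ with the following property. For all $d\ge1$, $p\ge1$ and all large enough $n$, there are independent, identically distributed, centered $X_1,\dots,X_n$ with $\Sigma=I_d$ and $|X_i|\le\beta=2\sqrt{d/n}$ such that
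\[
W_p(\nu,\gamma_{I_d})\ge c\beta(\sqrt d+p).
\]
If $p\ge2$, or if $d=1$, these variables attain the bound of Theorem~\ref{thm:main} up to an absolute constant.
\end{proposition}

Taking $d=1$ shows that the factor $p$ in (ii) cannot be replaced by $o(p)$. Letting $d\to\infty$ with $p>2$ fixed shows that the first term cannot be dropped. We do not compute $C$; for $p=2$, explicit constants are given in \cite{FSWW,Ruan}.

The proof reduces the problem to sums with random signs, by repeatedly swapping each $X_i$ with an independent copy. Such swaps were recently used by Zhilova \cite{Zhilova} for Gaussian approximation over convex sets. We couple sums with random signs to a Gaussian vector by Eldan's stochastic localization \cite{Eldan}, as in \cite{EMZ,FSWW,Ruan}. Expressing the drift through a resampling identity is the idea of \cite{Bonis15}, and the use of Bessel's inequality comes from \cite{FSWW}. Our form of the coupling is Ruan's, and his weighted inequality \cite[Theorem 2.1]{Ruan} suggested running it in the coordinates $\Sigma^{-1/4}S$. We depart from these works in two ways. An exact identity with bounded terms replaces their Hermite expansion. A comparison in the convex order then sums the different time scales without the Burkholder--Davis--Gundy inequality, whose constant depends on $p$. The case $p<2$ requires an additional argument, in which the small swaps provide a Gaussian component that smooths the large ones.

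Section~\ref{sec:notations} fixes the notation. Section~\ref{sec:signs} states two bounds for sums with random signs, which are proved in Sections~\ref{sec:det} and \ref{sec:random}. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}, and Corollary~\ref{cor:bounded} and Proposition~\ref{pro:lower} in Section~\ref{sec:bounded}. The proofs of the auxiliary lemmas are collected in Section~\ref{sec:technical}.

\section{Notations and definitions}\label{sec:notations}

The letter $C$ denotes an absolute constant that may change from line to line. For a random vector or scalar $Y$, we write $\|Y\|_p=\EE[|Y|^p]^{1/p}$. The operator, Hilbert--Schmidt and nuclear norms of a matrix are $\|\cdot\|_\op$, $\|\cdot\|_\HS$ and $\|\cdot\|_*$, and $\preceq$ is the order on symmetric matrices. For $\Omega$ positive definite, we put $\ell_\Omega(x)=\langle x,\Omega^{-1}x\rangle$. The $\eps_i$ and $\eps_i'$ are independent uniform signs.

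We use three standard inequalities, valid for $p\ge1$. First, if $Z$ is a standard Gaussian vector and $f\ge0$ is $L$-Lipschitz, then
\begin{equation}\label{eq:conc}
\|f(Z)\|_p\le\EE f(Z)+C\sqrt p\,L.
\end{equation}
In particular, let $y_i\in\RR^d$, let $A=\sum_iy_iy_i^T$, and let the $\xi_i$ be independent standard Gaussian variables. Then
\begin{equation}\label{eq:gauss}
\Big\|\sum_i\xi_iy_i\Big\|_p\le C\big(\tr A+p\|A\|_\op\big)^{1/2}.
\end{equation}
By Jensen's inequality, \eqref{eq:gauss} also holds with $\eps_i$ in place of $\xi_i$.

Second, for independent $Y_i\ge0$, Rosenthal's inequality with the constant of \cite{JSZ} gives
\begin{equation}\label{eq:ros}
\Big\|\sum_iY_i\Big\|_p\le C\sum_i\EE Y_i+Cp\Big(\sum_i\EE Y_i^p\Big)^{1/p}.
\end{equation}

Third, let the $Y_i$ be independent and centered in a finite-dimensional space with norm $N$. Let $\sigma^2=\sup_f\sum_i\EE f(Y_i)^2$, where $f$ ranges over the dual unit ball. By \cite[Proposition 3.1]{GLZ},
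\begin{equation}\label{eq:glz}
\Big\|N\Big(\sum_iY_i\Big)\Big\|_p\le C\Big(\EE N\Big(\sum_iY_i\Big)+\sqrt p\,\sigma+p\Big(\sum_i\EE N(Y_i)^p\Big)^{1/p}\Big).
\end{equation}

\section{Bounds for sums with random signs}\label{sec:signs}

\subsection{Deterministic coefficients}

\begin{theorem}\label{thm:det}
Let $v_1,\dots,v_n\in\RR^d$, and let $N$ be a centered Gaussian vector independent of the signs. Suppose that the covariance $\Omega$ of $R=\sum_i\eps_iv_i+N$ is invertible. Put $x_i=\Omega^{-1/4}v_i$ and
\[
V=\Big(\sum_i|x_i|^4\Big)^{1/2},\qquad
\kappa=\sup_{\|H\|_\HS\le1}\Big(\sum_i\langle x_i,Hx_i\rangle^2\Big)^{1/2},
\]
the supremum being over symmetric matrices. Using $R$ and an independent Brownian motion, one can construct $G\sim\gamma_\Omega$ such that
\[
\|R-G\|_p\le C(V+p\kappa)\qquad\text{for all }p\ge2.
\]
\end{theorem}

The next lemma bounds $V$ and $\kappa$ by moments. It is the reason for the exponent $1/4$.

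\begin{lemma}\label{lem:quad}
Let $\Omega$ be positive definite and let $\mu$ be a positive measure on $\RR^d$ with $\int vv^Td\mu(v)\preceq\Omega$. Write $x=\Omega^{-1/4}v$. Then $|x|^4\le|v|^2\ell_\Omega(v)$. Moreover, for $p\ge2$ and any symmetric $H$ with $\|H\|_\HS\le1$,
\[
\int\langle x,Hx\rangle^2d\mu(v)\le\Big(\int|v|^p\ell_\Omega(v)\,d\mu(v)\Big)^{2/p}.
\]
\end{lemma}

\subsection{Random coefficients}

\begin{theorem}\label{thm:random}
Let $v_1,\dots,v_n$ be independent square integrable random vectors, measurable with respect to a $\sigma$-field $\mathcal A$ that is independent of the signs. Suppose that $\Sigma_0=\sum_i\EE[v_iv_i^T]$ is invertible, and put
\[
\bar\ell_i=\min(1,\ell_{\Sigma_0}(v_i)),\qquad
\lambda_q=\Big(\sum_i\EE\big[|v_i|^q\bar\ell_i\big]\Big)^{1/q}.
\]
On an extension of the probability space, there is $G\sim\gamma_{\Sigma_0}$, independent of $\mathcal A$, such that
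\[
\Big\|\sum_i\eps_iv_i-G\Big\|_p\le C(\lambda_2+p\lambda_p)\qquad\text{for all }p\ge2.
\]
\end{theorem}

\section{Deterministic coefficients: proof of Theorem~\ref{thm:det}}\label{sec:det}

We may assume $\kappa>0$, since otherwise $R$ is Gaussian. By duality,
\begin{equation}\label{eq:dual}
\Big\|\sum_ic_ix_ix_i^T\Big\|_\HS\le\kappa\Big(\sum_ic_i^2\Big)^{1/2}\qquad\text{for all }c\in\RR^n.
\end{equation}
In particular $|x_i|^2\le\kappa$. Set
\[
\Gamma=\Omega^{1/2},\qquad u_i=\Gamma^{-1/2}x_i=\Omega^{-1/2}v_i,\qquad F_t=\Gamma^2(\Gamma+tI_d)^{-2}.
\]
Then $\sum_iu_iu_i^T\preceq I_d$, and $\tilde R=\Gamma^{-1/2}R$ has covariance $\Gamma$. Let $B$ be a standard Brownian motion independent of $(\eps,N)$, and let $(\FF_\tau)$ be the filtration of the process $O_\tau=\tau\tilde R+B_\tau$.

\begin{proposition}\label{pro:rep}
Put $a_i=\langle x_i,B_{1/t}\rangle$ and $b_i=|x_i|^2/t$. There is $G\sim\gamma_\Omega$ such that
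\[
R-G=\int_0^\infty F_t\,\EE\Big[\sum_iu_i\big(\tanh(a_i+\eps_ib_i)-a_i\big)\,\Big|\,\FF_{1/t}\Big]dt.
\]
\end{proposition}

\begin{proof}
The innovation $\tilde B_\tau=O_\tau-\int_0^\tau\EE[\tilde R\mid\FF_s]ds$ is a Brownian motion \cite[Theorem 7.12]{LS}. Let $K_\tau=(\Gamma^{-1}+\tau I_d)^{-1}$. Since $K_\tau'=-K_\tau^2$, we have
\[
d(K_\tau O_\tau)=K_\tau\,d\tilde B_\tau+K_\tau^2\,\EE[\Gamma^{-1}\tilde R-B_\tau\mid\FF_\tau]\,d\tau.
\]
As $\tau\to\infty$, $K_\tau O_\tau$ tends to $\tilde R$. Also $\int_0^\infty K_\tau^2d\tau=\Gamma$, so $G=\Gamma^{1/2}\int_0^\infty K_\tau d\tilde B_\tau$ has law $\gamma_\Omega$. We integrate, multiply by $\Gamma^{1/2}$ and substitute $\tau=1/t$ to get
\[
R-G=\int_0^\infty F_t\,\Gamma^{-1/2}\,\EE[\tilde R-\Gamma B_{1/t}\mid\FF_{1/t}]\,dt.
\]

Let $\tilde N=\Gamma^{-1/2}N$, with covariance $\Gamma_N$. With $\tau=1/t$,
\[
\tilde R-\Gamma B_\tau=\sum_ix_i(\eps_i-a_i)+(\tilde N-\Gamma_NB_\tau).
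\]
The last term is Gaussian and uncorrelated with $s\tilde N+B_s$ for $s\le\tau$. It is therefore independent of $\FF_\tau$ and does not contribute.

Finally, the likelihood of $(O_s)_{s\le\tau}$ given $\tilde R$ is $\exp(\langle O_\tau,\tilde R\rangle-\tau|\tilde R|^2/2)$. Hence the conditional mean of $\eps_i$, given $\FF_\tau$, $N$ and the other signs, is
\[
\tanh\big\langle x_i,O_\tau-\tau(\tilde R-\eps_ix_i)\big\rangle=\tanh(a_i+\eps_ib_i).\qedhere
\]
\end{proof}

For $\eps=\pm1$ and $b\ge0$, write $\tanh(a+\eps b)-a=\phi(a,b)+\eps\psi(a,b)$, where
\[
\phi=\tfrac12\big(\tanh(a+b)+\tanh(a-b)\big)-a,\qquad
\psi=\tfrac12\big(\tanh(a+b)-\tanh(a-b)\big).
\]
The function $\phi$ is odd in $a$, and
\begin{equation}\label{eq:phipsi}
\begin{gathered}
|\partial_a\phi|=\tfrac12\big(\tanh^2(a+b)+\tanh^2(a-b)\big)\le\min(1,a^2+b^2),\\
0\le\psi\le\min(1,b).
\end{gathered}
\end{equation}
Accordingly $R-G=I_1+I_2$, where $I_1$ contains the terms $\phi(a_i,b_i)$ and $I_2$ the terms $\eps_i\psi(a_i,b_i)$. We show that both have $L^p$ norm at most $C(V+p\kappa)$.

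\subsection*{Bounding $I_1$}

We use two lemmas, in which $Z_k,Z_k'$ are independent standard Gaussian vectors. The first makes the time scales independent.

\begin{lemma}\label{lem:window}
Let $(\FF_\tau)$ be a filtration such that the increments of $B$ after time $\tau$ are independent of $\FF_\tau$. Let $g_t:\RR^d\to\RR^d$ be odd, $C^1$ functions, continuous in $t>0$, with Lipschitz constants $O(\min(t,1/t)^{1/2})$. Then, for $p\ge1$,
\[
\Big\|\int_0^\infty\EE\big[g_t(\sqrt t\,B_{1/t})\mid\FF_{1/t}\big]\frac{dt}t\Big\|_p
\le C\sup\Big\|\sum_k\nabla g_{t_k}(Z_k)Z_k'\Big\|_p,
\]
where the supremum is over finite positive sequences with $t_{k+1}\le t_k/e$.
\end{lemma}

The second removes the multipliers $F_t$.

\begin{lemma}\label{lem:triangle}
Let $A_1,\dots,A_m$ be $d\times d$ matrices and $\mathcal K=\sum_kA_kA_k^T$. If the symmetric matrices $0\preceq M_1\preceq\dots\preceq M_m\preceq I_d$ commute, then
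\[
\Big\|\sum_kM_kA_kZ_k'\Big\|_p\le C\big(\tr\mathcal K+p\|\mathcal K\|_\HS\big)^{1/2}.
\]
\end{lemma}

The integral $I_1$ has the form required in Lemma~\ref{lem:window}, with
\[
g_t(z)=tF_t\sum_iu_i\,\phi\big(t^{-1/2}\langle x_i,z\rangle,|x_i|^2/t\big).
\]
Fix a sequence $(t_k)$ as in that lemma, and let $h_t(y)=\min(t^{1/2},y^2t^{-1/2})$. By \eqref{eq:phipsi}, $\nabla g_{t_k}(Z_k)=F_{t_k}A_k$, where
\[
A_k=\sum_ic_{ik}u_ix_i^T,\qquad|c_{ik}|\le h_{t_k}(\langle x_i,Z_k\rangle)+h_{t_k}(|x_i|).
\]
Put $\omega_i^2=\sum_kc_{ik}^2$ and $\Xi=(\sum_i\omega_i^4)^{1/2}$. Let $\mathbf U$ be the matrix with columns $u_i$, so that $\|\mathbf U\|_\op\le1$. Then $\mathcal K=\sum_kA_kA_k^T=\mathbf UM\mathbf U^T$, where $M$ is the positive semidefinite matrix with entries $M_{ij}=\langle x_i,x_j\rangle\sum_kc_{ik}c_{jk}$. Since $|M_{ij}|\le|\langle x_i,x_j\rangle|\,\omega_i\omega_j$, the Cauchy--Schwarz inequality and \eqref{eq:dual} give
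\[
\tr\mathcal K\le\sum_i\omega_i^2|x_i|^2\le V\Xi,\qquad
\|\mathcal K\|_\HS\le\Big\|\sum_i\omega_i^2x_ix_i^T\Big\|_\HS\le\kappa\Xi.
\]
Applying Lemma~\ref{lem:triangle} conditionally on $(Z_k)$, we obtain
\begin{equation}\label{eq:I1}
\Big\|\sum_k\nabla g_{t_k}(Z_k)Z_k'\Big\|_p\le C\big(\|\Xi\|_p+V+p\kappa\big).
\end{equation}

It remains to bound $\|\Xi\|_p$. For $z=(z_k)$, let
\[
\tilde\omega_i(z)=\Big(\sum_kh_{t_k}(\langle x_i,z_k\rangle)^2\Big)^{1/2},\qquad
f(z)=\Big(\sum_i\tilde\omega_i(z)^4\Big)^{1/4},
\]
and write $Z=(Z_k)$. The $t_k$ decrease at least geometrically, so $\sum_k\min(t_k,y^4/t_k)\le Cy^2$ for all $y$. It follows that $\Xi^{1/2}\le f(Z)+CV^{1/2}$. It also follows that
\[
\|\tilde\omega_i(Z)^2\|_2\le\sum_k\min(t_k,C|x_i|^4/t_k)\le C|x_i|^2,
\]
whence $\EE f(Z)\le CV^{1/2}$.

Each $h_t$ is $2$-Lipschitz. For $\delta=z-z'$ and $H=\sum_k\delta_k\delta_k^T$, we thus have
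\[
|\tilde\omega_i(z)-\tilde\omega_i(z')|\le2\langle x_i,Hx_i\rangle^{1/2}.
\]
As $\|H\|_\HS\le|\delta|^2$, the function $f$ is $2\sqrt\kappa$-Lipschitz. By \eqref{eq:conc},
\[
\|\Xi\|_p=\|\Xi^{1/2}\|_{2p}^2\le C(V+p\kappa).
\]
Together with \eqref{eq:I1} and Lemma~\ref{lem:window}, this gives $\|I_1\|_p\le C(V+p\kappa)$.

\subsection*{Bounding $I_2$}

Let $y_t=\sum_i\eps_iu_i\psi(a_i,b_i)$. The signs are independent of $B$. By \eqref{eq:gauss} and \eqref{eq:phipsi}, every deterministic matrix $Q$ satisfies
\begin{equation}\label{eq:yt}
\|Qy_t\|_p^2\le C\sum_i\min(1,b_i)^2|Qu_i|^2+Cp\Big\|\sum_i\min(1,b_i)^2Qu_iu_i^TQ^T\Big\|_\op.
\end{equation}

Consider first $t\ge\kappa$. We have $F_tu_i=F_t\Gamma^{-1/2}x_i$, $\|F_t\Gamma^{-1/2}\|_\op\le t^{-1/2}$ and $b_i^2\le\kappa|x_i|^2/t^2$. By \eqref{eq:dual}, $\|\sum_i|x_i|^2x_ix_i^T\|_\op\le\kappa V$. Thus \eqref{eq:yt} yields $\|F_ty_t\|_p^2\le C\kappa t^{-3}(V^2+p\kappa V)$, and
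\[
\int_\kappa^\infty\|F_ty_t\|_p\,dt\le C(V+p\kappa).
\]

Consider now $t\le\kappa$. We have $\int_0^\infty t^{-1/2}F_t\,dt=\frac\pi2\Gamma^{1/2}$, and therefore $\int_0^\kappa t^{-1/2}F_t\,dt\preceq2\min(\Gamma,\kappa)^{1/2}$, the minimum being taken on the eigenvalues. Define $Q_t\succeq0$ by $Q_t^2=t^{1/2}F_t\min(\Gamma,\kappa)^{1/2}$. We apply the Cauchy--Schwarz inequality along each eigenvector of $\Gamma$, then Minkowski's inequality in $L^{p/2}$ and Jensen's inequality:
\[
\Big\|\int_0^\kappa F_t\,\EE[y_t\mid\FF_{1/t}]\,dt\Big\|_p^2\le2\int_0^\kappa\|Q_ty_t\|_p^2\,dt.
\]
In \eqref{eq:yt} with $Q=Q_t$, the operator norm is at most $\|Q_t\|_\op^2\le\kappa$. Since $\min(1,b_i)^2\le|x_i|^2/t$, the integral of the first sum is at most
\[
\sum_i|x_i|^2\int_0^\infty t^{-1/2}\langle u_i,F_t\Gamma^{1/2}u_i\rangle\,dt
=\frac\pi2\sum_i|x_i|^2\langle u_i,\Gamma u_i\rangle=\frac\pi2V^2.
\]
The range $t\le\kappa$ thus contributes at most $C(V+\sqrt p\,\kappa)$ to $\|I_2\|_p$. This proves Theorem~\ref{thm:det}.

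\section{Random coefficients: proof of Theorem~\ref{thm:random}}\label{sec:random}

Let $\hat\Sigma=\sum_iv_iv_i^T$ and $\Delta=\hat\Sigma^{1/2}-\Sigma_0^{1/2}$. Besides Theorem~\ref{thm:det}, we need to control $\Delta$. We use the following matrix inequalities, the first of which is due to Powers and St{\o}rmer \cite{PS}.

\begin{lemma}\label{lem:sqrt}
For positive semidefinite matrices $A$ and $A'$,
\[
\|A^{1/2}-A'^{1/2}\|_\HS^2\le\|A-A'\|_*,\qquad\|A^{1/2}-A'^{1/2}\|_\op^2\le\|A-A'\|_\op.
\]
If $A'$ is invertible, then $\|A^{1/2}-A'^{1/2}\|\le\|A'^{-1/4}(A-A')A'^{-1/4}\|$ for both the operator norm and the Hilbert--Schmidt norm.
\end{lemma}

\begin{proposition}\label{pro:Delta}
For $p\ge2$,
\[
\big\|\|\Delta\|_\HS\big\|_p+\sqrt p\,\big\|\|\Delta\|_\op\big\|_p\le C(\lambda_2+p\lambda_p).
\]
\end{proposition}

\begin{proof}
We may assume $\lambda_p<\infty$. Let $r\ge0$, and let $E_i$ be events determined by $v_i$. Set
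\[
x_i=(\Sigma_0+rI_d)^{-1/4}v_i1_{E_i},\qquad Y_i=x_ix_i^T-\EE[x_ix_i^T],\qquad Y=\sum_iY_i,
\]
and $\eta=\sum_i\big(|v_i|^21_{E_i^c}+\EE[|v_i|^21_{E_i^c}]\big)$. The matrix
\[
A=\Sigma_0+\sum_i\big(v_iv_i^T1_{E_i}-\EE[v_iv_i^T1_{E_i}]\big)
\]
is positive semidefinite, and $\|\hat\Sigma-A\|_*\le\eta$. We compare $\hat\Sigma$, $A$, $A+rI_d$, $\Sigma_0+rI_d$ and $\Sigma_0$ successively by Lemma~\ref{lem:sqrt}, and find
\begin{equation}\label{eq:split}
\begin{aligned}
\|\Delta\|_\op&\le\eta^{1/2}+2\sqrt r+\|Y\|_\op,\\
\|\Delta\|_\HS&\le\eta^{1/2}+\|Y\|_\HS\qquad\text{if }r=0.
\end{aligned}
\end{equation}
In both choices below, $\ell_{\Sigma_0+rI_d}(v_i)\le\bar\ell_i$ on $E_i$. Lemma~\ref{lem:quad} then gives
\begin{equation}\label{eq:weak}
\sum_i\EE|x_i|^4\le\lambda_2^2,\qquad\sup_{\|H\|_\HS\le1}\sum_i\EE\langle x_i,Hx_i\rangle^2\le\lambda_p^2.
\end{equation}
So the parameter $\sigma$ in \eqref{eq:glz} is at most $\lambda_p$ for both matrix norms.

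\emph{Hilbert--Schmidt norm.} Take $r=0$ and $E_i=\{\ell_{\Sigma_0}(v_i)\le1\}$. Then $\EE\|Y\|_\HS\le\lambda_2$ and $\sum_i\EE|x_i|^{2p}\le\lambda_p^p$, so \eqref{eq:glz} gives $\|\|Y\|_\HS\|_p\le C(\lambda_2+p\lambda_p)$. Since $1_{E_i^c}\le\bar\ell_i$, \eqref{eq:ros} gives $\|\eta\|_{p/2}\le C(\lambda_2^2+p\lambda_p^2)$. By \eqref{eq:split}, this bounds the first term of the proposition. It also bounds the second when $p\le4$.

\emph{Operator norm, $p>4$.} Take $r=p\lambda_p^2$ and $E_i=\{\ell_{\Sigma_0}(v_i)\le1/p\}\cup\{|v_i|\le\lambda_p\}$. On $E_i^c$ we have $1\le p\bar\ell_i$ and $|v_i|>\lambda_p$. Hence
\[
\sum_i\EE[|v_i|^p1_{E_i^c}]\le p\lambda_p^p,\qquad\sum_i\EE[|v_i|^21_{E_i^c}]\le p\lambda_p^2,
\]
and $\|\eta\|_{p/2}\le Cp\lambda_p^2$ by \eqref{eq:ros}. On $E_i$ we have $\ell_{\Sigma_0+rI_d}(v_i)\le\min(\bar\ell_i,1/p)$, so
\[
\sum_i\EE|x_i|^{2p}\le p^{1-p/2}\lambda_p^p,\qquad
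\sum_i\EE|x_i|^8\le\lambda_4^4\le\lambda_2^2\lambda_p^2+\lambda_p^4.
\]
The last inequality follows by distinguishing $|v_i|\le\lambda_p$ from $|v_i|>\lambda_p$.

Expanding $\tr Y^4$ and using $\tr(Y_iY_jY_iY_j)\le\tr(Y_i^2Y_j^2)$, we get
\[
\EE\tr Y^4\le\sum_i\EE\tr Y_i^4+3\Big\|\sum_i\EE Y_i^2\Big\|_\HS^2.
\]
The first sum is at most $16\sum_i\EE|x_i|^8$. Moreover $0\preceq\sum_i\EE Y_i^2\preceq\sum_i\EE[|x_i|^2x_ix_i^T]$, and the last matrix has Hilbert--Schmidt norm at most $\lambda_2\lambda_p$ by \eqref{eq:weak} and duality. Therefore $\EE\|Y\|_\op\le C(\sqrt{\lambda_2\lambda_p}+\lambda_p)$. Now \eqref{eq:glz} and \eqref{eq:split} give
\[
\big\|\|\Delta\|_\op\big\|_p\le C\big(\sqrt{\lambda_2\lambda_p}+\sqrt p\,\lambda_p\big).
\]
We conclude with $\sqrt{p\lambda_2\lambda_p}\le\lambda_2+p\lambda_p$.
\end{proof}

We now prove Theorem~\ref{thm:random}. Let $Z_0$ be a standard Gaussian vector independent of $\mathcal A$ and of the signs, and let $R=\sum_i\eps_iv_i+\Delta Z_0$. Given $\mathcal A$, the covariance of $R$ is $\Omega=\hat\Sigma+\Delta^2$. For every $\theta$ we have $|\Sigma_0^{1/2}\theta|^2\le2|\hat\Sigma^{1/2}\theta|^2+2|\Delta\theta|^2$. Thus $\Omega\succeq\Sigma_0/2$, and as $\Omega\succeq v_iv_i^T$ too, $\ell_\Omega(v_i)\le2\bar\ell_i$.

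Apply Theorem~\ref{thm:det} conditionally on $\mathcal A$; its construction is measurable in the $v_i$. It produces $\Omega^{1/2}Z$, where $Z$ is standard Gaussian given $\mathcal A$, hence independent of $\mathcal A$. By Lemma~\ref{lem:quad},
\[
\EE\big[|R-\Omega^{1/2}Z|^p\mid\mathcal A\big]^{1/p}\le C\Big(\sum_i|v_i|^2\bar\ell_i\Big)^{1/2}+Cp\Big(\sum_i|v_i|^p\bar\ell_i\Big)^{1/p}.
\]
By \eqref{eq:ros}, the right-hand side has $L^p$ norm at most $C(\lambda_2+p\lambda_p)$. Let $G=\Sigma_0^{1/2}Z$. Then
\[
\sum_i\eps_iv_i-G=(R-\Omega^{1/2}Z)-\Delta Z_0+(\Omega^{1/2}-\Sigma_0^{1/2})Z.
\]
By Lemma~\ref{lem:sqrt}, the operator and Hilbert--Schmidt norms of $\Omega^{1/2}-\Sigma_0^{1/2}$ are at most twice those of $\Delta$. The last two terms are therefore bounded as required by \eqref{eq:gauss} and Proposition~\ref{pro:Delta}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $k\ge0$, consider a family of independent variables made of $2^k$ copies of each $2^{-k}X_i$. Its sum $S_k$ has covariance $2^{-k}\Sigma$. For this family, $\Lambda_q$ is replaced by $2^{-k}\Lambda_q$. For $q\ge2$, $\bar\Lambda_q$ is replaced by a number at most $2^{-k/2}\bar\Lambda_q$.

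Let $\mu_k$ be the law of $S_k$ convolved with $\gamma_{(1-2^{-k})\Sigma}$. Then $\mu_0=\nu$, and $\mu_k\to\gamma_\Sigma$ in $W_2$. Any comparison of $\mu_0$ with $\mu_1$ that holds for all families gives a comparison of $\mu_k$ with $\mu_{k+1}$: we apply it to the $k$-th family, then add the same independent Gaussian vector to both sides.

Put $\bar X_i=(X_i+X_i')/2$ and $\bar S=\sum_i\bar X_i$, which has the law of $S_1$. The variable $\bar X_i+\eps_iD_i/2$ equals $X_i$ or $X_i'$ according to the sign, so
\begin{equation}\label{eq:swap}
\bar S+\frac12\sum_i\eps_iD_i\sim\nu.
\end{equation}

\subsection{The case $p\ge2$}

Apply Theorem~\ref{thm:random} with $v_i=D_i/2$ and $\mathcal A=\sigma(X_i,X_i':i\le n)$. Here $\Sigma_0=\Sigma/2$ and $\lambda_q\le\bar\Lambda_q$. The resulting $G$ is independent of $\bar S$, so $\bar S+G\sim\mu_1$. By \eqref{eq:swap}, this is a coupling of $\mu_0$ and $\mu_1$ whose error in $L^p$ is at most $C(\bar\Lambda_2+p\bar\Lambda_p)$ for all $p\ge2$.

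Gluing the couplings of the successive families, we obtain variables $T_k\sim\mu_k$ on one probability space with
\[
\|T_{k+1}-T_k\|_p\le C2^{-k/2}(\bar\Lambda_2+p\bar\Lambda_p)\qquad\text{for all }p\ge2.
\]
Since $\bar\Lambda_2<\infty$, the sequence converges in $L^2$, and its limit has law $\gamma_\Sigma$. Summing over $k$ proves (ii).

\subsection{The case $1\le p\le2$}

Write $\Lambda=\Lambda_p$ and assume it is finite. It suffices to show that $W_p(\mu_0,\mu_1)\le C\Lambda$, since then $W_p(\mu_k,\mu_{k+1})\le C2^{-k}\Lambda$ for all $k$.

\subsubsection*{Small swaps}

Let
\[
v_i=\tfrac12D_i1_{|D_i|\le\Lambda},\qquad w_i=\tfrac12\eps_i'D_i1_{|D_i|>\Lambda},
\]
and put $\Sigma_0=\sum_i\EE[v_iv_i^T]$ and $\Sigma_1=\sum_i\EE[w_iw_i^T]$. We have $\Sigma_0+\Sigma_1=\Sigma/2$ and
\[
\tr(\Sigma^{-1}\Sigma_1)=\tfrac14\sum_i\EE[\ell(D_i)1_{|D_i|>\Lambda}]\le\tfrac14.
\]
Hence $\Sigma_0\succeq\Sigma/4$, and $\lambda_2^2\le\Lambda^{2-p}\Lambda_p^p=\Lambda^2$. Theorem~\ref{thm:random} provides $G_0\sim\gamma_{\Sigma_0}$, independent of $(X_i,X_i',\eps_i')_{i\le n}$, with $\|\sum_i\eps_iv_i-G_0\|_2\le C\Lambda$.

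Let $G_1\sim\gamma_{\Sigma_1}$ be independent of everything else, and set
\[
T_s=\bar S+\sqrt s\sum_iw_i+\sqrt{1-s}\,G_1+G_0,\qquad0\le s\le1.
\]
By \eqref{eq:swap}, the law of $T_1$ is within $C\Lambda$ of $\mu_0$ in $W_2$. On the other hand, $T_0\sim\mu_1$.

\subsubsection*{Large swaps}

Put $\zeta=\Sigma_0^{-1}G_0$. For a smooth test function $f$, Gaussian integration by parts in $G_1$ and then in $G_0$ gives $\frac d{ds}\EE f(T_s)=\frac12\EE\langle\nabla f(T_s),\rho_s\rangle$, where
\[
\rho_s=\EE\Big[\sum_i\big(s^{-1/2}w_i-\EE[w_iw_i^T]\zeta\big)\,\Big|\,T_s\Big].
\]
The laws of the $T_s$ thus solve the continuity equation with velocity $\rho_s/2$. Consequently, the $W_p$ distance between the laws of $T_0$ and $T_1$ is at most $\frac12\int_0^1\|\rho_s\|_p\,ds$. This follows from \cite[Theorem 8.3.1]{AGS} for $p>1$, and from Kantorovich duality for $p=1$. It remains to prove that $\|\rho_s\|_p\le Cs^{-1/2}\Lambda$.

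Write $|x|_0=|\Sigma_0^{-1/2}x|$, $m_i=\max(|X_i|_0,|X_i'|_0)$ and $\bar m_i=m_i+\|m_i\|_2$. Note that $|w_i|_0\le m_i$. The next lemma controls the mixed moments that will appear.

\begin{lemma}\label{lem:four}
For $1\le p\le2$, we have $\EE[|D_i|^p\bar m_i^2]\le C\,\EE[|D_i|^p\ell(D_i)]$.
\end{lemma}

Since $|w_i|$ is either zero or larger than $\Lambda/2$, the lemma implies
\begin{equation}\label{eq:large}
\sum_i\EE[|w_i|^p\bar m_i^2]\le C\Lambda^p,\qquad\sum_i\EE[|w_i|\bar m_i^2]\le C\Lambda.
\end{equation}
Let $J_i=1_{m_i\le1}$ if $\EE m_i^2\le1/2$, and $J_i=0$ otherwise. Then
\[
1-J_i\le\min(\sqrt2\,\bar m_i,2\bar m_i^2),\qquad\|1-J_i\|_2\le\sqrt2\,\|m_i\|_2.
\]
We drop the index $i$, put $A=\EE[Jww^T]$, and decompose the $i$-th term in $\rho_s$ as
\[
s^{-1/2}(1-J)w-\EE[(1-J)ww^T]\zeta-(1-J)A\zeta+J(s^{-1/2}w-A\zeta).
\]

For the first part, we use the signs, the fact that $p\le2$, and \eqref{eq:large}:
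\[
\EE\Big|\sum_i(1-J_i)w_i\Big|^p\le\sum_i\EE[(1-J_i)|w_i|^p]\le C\Lambda^p.
\]
For a fixed vector $y$, we have $\|yy^T\zeta\|_2=|y||y|_0$. The second and third parts therefore have $L^2$ norms at most $\EE[(1-J)|w|m]$ and $\|1-J\|_2\,\EE[|w|m]$. Both are at most $\sqrt2\,\EE[|w|\bar m^2]$. By \eqref{eq:large}, the proof will be complete once we show that
\begin{equation}\label{eq:last}
\big\|\EE[J(s^{-1/2}w-A\zeta)\mid T_s]\big\|_2\le C\,\EE[|w|\bar m^2].
\end{equation}

We may assume $\EE m^2\le1/2$, so that $\PP(J=1)\ge1/2$. For $\theta\in[0,1]$, let $U_\theta=\bar X+\theta\sqrt s\,w$. This point lies on the segment $[X,X']$, so $|U_\theta|_0\le m$. The variable $T_s$ is the sum of $U_1+G_0$ and of a variable independent of $(X,X',\eps',G_0)$. By Jensen's inequality, we may thus condition on $(J,U_1+G_0)$ instead of $T_s$.

Let $\varphi$ be the density of $G_0$. The square of the left-hand side of \eqref{eq:last} is then at most $\int|\Psi(y)|^2/\pi(y)\,dy$, where
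\[
\pi(y)=\EE[J\varphi(y-U_1)],\qquad
\Psi(y)=s^{-1/2}\EE[Jw\varphi(y-U_1)]+A\,\EE[J\nabla\varphi(y-U_1)].
\]
Let $z_0=\EE[U_1\mid J=1]$, which satisfies $|z_0|_0\le1$. Jensen's inequality applied to $\log\varphi$ gives $\pi(y)\ge\frac12e^{-1/2}\varphi(y-z_0)$.

Because of the sign in $w$, we have $\EE[Jw\varphi(y-U_0)]=0$. Hence, if $(J^*,U^*,m^*)$ is an independent copy of $(J,U_1,m)$,
\[
\Psi(y)=\int_0^1\EE\Big[Jw\,\big\langle w,\,J^*\nabla\varphi(y-U^*)-\nabla\varphi(y-U_\theta)\big\rangle\Big]d\theta.
\]
Suppose that $|z|_0\le1$. In the space $L^2(dy/\varphi(y-z_0))$, the directional derivatives $\partial_w\varphi(\cdot-z)$ and $\partial_w\partial_h\varphi(\cdot-z)$ have norms at most $C|w|_0$ and $C|w|_0|h|_0$. Indeed, after a linear change of variables, the squared norms are Gaussian integrals involving at most three directions and a shift of length at most $2$.

On $\{J=1\}$, the scalar product in $\Psi$ therefore has norm at most $C|w|_0(m+m^*)$. If $J^*=1$, this follows from the second derivative bound along the segment $[U_\theta,U^*]$. If $J^*=0$, it follows from the first derivative bound, because then $m^*>1$. Minkowski's inequality now gives
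\[
\Big(\int\frac{|\Psi(y)|^2}{\pi(y)}\,dy\Big)^{1/2}\le C\,\EE[|w|m(m+\EE m)]\le C\,\EE[|w|\bar m^2].
\]
This proves \eqref{eq:last}, and with it (i).

\section{Proofs of Corollary~\ref{cor:bounded} and Proposition~\ref{pro:lower}}\label{sec:bounded}

Suppose that $|X_i|\le\beta$. As $\sum_i\EE\ell(D_i)=2d$, we have $\Lambda_q\le2\beta(2d)^{1/q}$. For $p\ge2$, the arithmetic-geometric mean inequality gives $pd^{1/p}\le2\sqrt d+p-2$. Hence
\begin{equation}\label{eq:bounded}
\Lambda_2+p\Lambda_p\le C\beta(\sqrt d+p).
\end{equation}
Theorem~\ref{thm:main}(ii) now gives the moment bound for $p\ge2$, and thus for $p\ge1$. The tail bound follows from Markov's inequality with $p=\max(2,u)$. This proves Corollary~\ref{cor:bounded}.

For Proposition~\ref{pro:lower}, let $\xi$ take the values $2$ and $-1/2$ with probabilities $1/5$ and $4/5$. It has mean $0$, variance $1$ and third moment $3/2$. Let the $X_i$ be independent copies of $\sqrt{d/n}\,\xi e$, where $e$ is a uniformly chosen vector of the canonical basis, independent of $\xi$. Then $\Sigma=I_d$ and $|X_i|\le\beta$. Let $Z\sim\gamma_{I_d}$.

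The sum $S$ lies in $(\beta/4)\ZZ^d$. As in \cite{Zhai}, it follows that, as $n\to\infty$,
\[
W_1(\nu,\gamma_{I_d})\ge\sqrt d\;\EE\,\mathrm{dist}\big(Z^{(1)},(\beta/4)\ZZ\big)=(1+o(1))\frac{\beta\sqrt d}{16},
\]
where the superscript denotes the first coordinate.

Next, let $p\ge4$ be an even integer, $a=\sqrt p$ and $M_k=\EE(Z^{(1)}+a)^k$. The third cumulant of $S^{(1)}$ is $3\beta/4$, and the higher ones are $O(1/n)$. So
\[
\EE(S^{(1)}+a)^p=M_p+\frac{3\beta}4\binom p3M_{p-3}+O(1/n).
\]
The recursion $M_k=aM_{k-1}+(k-1)M_{k-2}$ shows that $aM_{k-1}\le M_k\le2aM_{k-1}$ for $1\le k\le p$. Thus $M_p^{1/p}\ge a$ and $M_{p-3}\ge M_p/(2a)^3$, and
\[
W_p(\nu,\gamma_{I_d})\ge\|S^{(1)}+a\|_p-\|Z^{(1)}+a\|_p\ge\frac{(p-1)(p-2)}{64p}\,\beta-O(1/n).
\]
Since $W_p$ is nondecreasing in $p$, the two estimates give $W_p\ge c\beta(\sqrt d+p)$ for all $p\ge1$ and large $n$. The last assertion follows from \eqref{eq:bounded} if $p\ge2$, and from $\Lambda_p\le4\beta$ if $d=1$.

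\section{Technical results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:quad}}

Let $u=\Omega^{-1/2}v$. Then $|x|^2=\langle v,u\rangle$ and $|u|^2=\ell_\Omega(v)$, which gives the first claim. In an eigenbasis of $\Omega$, with eigenvalues $\sigma_j^2$, define
\[
\Theta_{jk}=\frac{2\sqrt{\sigma_j\sigma_k}}{\sigma_j+\sigma_k}H_{jk}.
\]
Then $\|\Theta\|_\HS\le1$, and
\[
\langle v,\Theta u\rangle=\sum_{j,k}v_jv_k\Theta_{jk}\frac{\sigma_j^{-1}+\sigma_k^{-1}}2=\langle x,Hx\rangle.
\]
So $\langle x,Hx\rangle^2\le|v|^2|\Theta u|^2$. The measure $|\Theta u|^2d\mu$ has mass at most $\|\Theta\|_\HS^2\le1$, and $|\Theta u|^2\le\ell_\Omega(v)$. H\"older's inequality for this measure concludes the proof.

\subsection{Proof of Lemma~\ref{lem:window}}

We combine a decomposition into finitely dependent terms, standard for time series (see \cite{LXW}), with the Gaussian rotation argument of Maurey and Pisier \cite{Pisier}.

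Let $\xi_t=\sqrt t\,B_{1/t}$, a standard Gaussian vector. For $j\ge0$, let $\mathcal H_{t,j}$ be generated by the increments of $B$ on $[e^{-j}/t,1/t]$. Since $g_t$ is odd, $g_t(\xi_t)$ is centered, and so
\[
g_t(\xi_t)=\sum_{j\ge1}\delta_{t,j},\qquad
\delta_{t,j}=\EE[g_t(\xi_t)\mid\mathcal H_{t,j}]-\EE[g_t(\xi_t)\mid\mathcal H_{t,j-1}].
\]
Write $\xi_t=Y_0+\sigma_jY$, where $\sigma_jY$ is the contribution of the interval $[e^{-j}/t,e^{1-j}/t]$. Here $\sigma_j^2=(e-1)e^{-j}$, and $Y$ is standard Gaussian and independent of $Y_0$. Let $Y'$ be an independent copy of $Y$. Then $\delta_{t,j}$ is the conditional expectation given $\mathcal H_{t,j}$ of
\[
g_t(Y_0+\sigma_jY)-g_t(Y_0+\sigma_jY')=\sigma_j\int_0^{\pi/2}\nabla g_t(Y_0+\sigma_jY_\theta)\dot Y_\theta\,d\theta,
\]
where $Y_\theta=Y\sin\theta+Y'\cos\theta$ and $\dot Y_\theta$ is its derivative in $\theta$. For each $\theta$, the vectors $Y_0+\sigma_jY_\theta$ and $\dot Y_\theta$ are independent and standard Gaussian. By Jensen's inequality, every convex $\Phi\ge0$ satisfies
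\begin{equation}\label{eq:convex}
\EE\Phi(\delta_{t,j})\le\EE\Phi\big(\tfrac\pi2\sigma_j\nabla g_t(Z_1)Z_1'\big).
\end{equation}
With the assumption on the Lipschitz constants, this shows that the following sums and integrals converge absolutely in $L^p$. The integral to be bounded equals
\begin{equation}\label{eq:lags}
\sum_{j\ge1}\int_0^j\sum_{k\in\ZZ}\EE[\delta_{t_k,j}\mid\FF_{1/t_k}]\,ds,\qquad t_k=e^{s-kj}.
\end{equation}

Fix $j$ and $s$. The variable $\delta_{t_k,j}$ depends only on increments of $B$ after time $1/t_{k-1}$, so it is independent of $\FF_{1/t_{k-1}}$. Let $T$ be $\FF_{1/t_{k-1}}$-measurable, and take $Z_k,Z_k'$ independent of everything else. Jensen's inequality and \eqref{eq:convex} give
\[
\EE\Phi\big(T+\EE[\delta_{t_k,j}\mid\FF_{1/t_k}]\big)\le\EE\Phi(T+\delta_{t_k,j})
\le\EE\Phi\big(T+\tfrac\pi2\sigma_j\nabla g_{t_k}(Z_k)Z_k'\big).
\]
The right-hand side is again the expectation of a convex function of $T$. Starting from $\Phi=|\cdot|^p$, we can therefore replace the terms of any finite sum over $k$ one at a time, from the largest index down. Thus the $L^p$ norm of the inner sum in \eqref{eq:lags} is at most $\frac\pi2\sigma_j$ times the supremum in the lemma. We conclude since $\sum_jj\sigma_j<\infty$.

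\subsection{Proof of Lemma~\ref{lem:triangle}}

We use the classical argument for triangular truncation in the Schatten class of order $4$; see \cite{GK}. Write $M_k=\int_0^1P_{k,y}\,dy$, where $P_{k,y}$ is the spectral projection of $M_k$ for $[y,1]$. For each $y$, these projections increase with $k$. By the triangle inequality, we may therefore assume that the $M_k$ are increasing orthogonal projections.

The vector $\sum_kM_kA_kZ_k'$ is Gaussian with covariance $\mathcal K'=\sum_kM_kA_kA_k^TM_k$, and $\tr\mathcal K'\le\tr\mathcal K$. Since $M_kM_l=M_k$ for $k\le l$,
\[
\|\mathcal K'\|_\HS^2=\sum_{k,l}\|A_k^TM_kM_lA_l\|_\HS^2\le2\sum_{k,l}\|A_k^TM_kA_l\|_\HS^2=2\tr(\mathcal K'\mathcal K).
\]
Hence $\|\mathcal K'\|_\op\le\|\mathcal K'\|_\HS\le2\|\mathcal K\|_\HS$, and \eqref{eq:gauss} applies.

\subsection{Proof of Lemma~\ref{lem:sqrt}}

Let $\Delta=A^{1/2}-A'^{1/2}$, $M=A^{1/2}+A'^{1/2}$ and $E=A-A'$, so that $2E=M\Delta+\Delta M$. If $\theta$ is a unit eigenvector of $\Delta$ with eigenvalue $\alpha$, then $\langle\theta,E\theta\rangle=\alpha\langle\theta,M\theta\rangle$.

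Since $\langle\theta,M\theta\rangle\ge|\alpha|$, we have $\alpha^2\le|\langle\theta,E\theta\rangle|$. Summing or maximizing over an orthonormal eigenbasis gives the first two inequalities. Since $\langle\theta,M\theta\rangle\ge|A'^{1/4}\theta|^2$, we also have $|\alpha|\le\|A'^{-1/4}EA'^{-1/4}\|_\op$.

Finally, in an eigenbasis of $M$ with eigenvalues $c_j$,
\[
|\Delta_{jk}|=\frac{2|E_{jk}|}{c_j+c_k}\le\frac{|E_{jk}|}{\sqrt{c_jc_k}}.
\]
So $\|\Delta\|_\HS\le\|M^{-1/2}EM^{-1/2}\|_\HS$. This is at most $\|A'^{-1/4}EA'^{-1/4}\|_\HS$, because $M\succeq A'^{1/2}$ implies $\|M^{-1/2}A'^{1/4}\|_\op\le1$.

\subsection{Proof of Lemma~\ref{lem:four}}

Consider four points of $\RR^d$, with diameter $a>0$ for the norm $|\cdot|$ and diameter $b$ for the norm $\ell^{1/2}$. We claim that some pair of them has a difference $y$ with $|y|\ge a/3$ and $\ell(y)^{1/2}\ge b/3$. The graph joining the pairs with $|y|<a/3$ is disconnected, by the triangle inequality. Its complement is therefore connected. By the triangle inequality again, some edge of the complement has $\ell(y)^{1/2}\ge b/3$, which proves the claim.

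Apply this to four independent copies $X,X',X'',X'''$ of $X_i$. We get
\[
\EE[a^pb^2]\le6\cdot3^{p+2}\,\EE[|D_i|^p\ell(D_i)].
\]
As $X_i$ is centered, $\ell(X)\le\EE[\ell(X-X'')\mid X]$ and $\EE\ell(X)\le\EE\ell(X''-X''')$. Since $|\cdot|_0^2\le4\ell$, it follows that $\bar m_i^2\le C\,\EE[b^2\mid X,X']$. Together with $|D_i|\le a$, this proves the lemma.

\end{document}
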